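\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Tight Bounds on Communication and Distortion\\ in One-Round Metric Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In metric voting, voters rank $n$ candidates by distance in an unknown metric space, and a social choice rule tries to elect a candidate with small total distance to the voters. Kempe proved that a deterministic one-round rule receiving $b$ bits from each voter has distortion $\Omega(n/b)$. The best known rules have distortion $O(1+(n\log n)/b)$, and he asked for this gap to be closed.

We close it by improving both bounds. For every $b\ge\log_2 n$, the optimal distortion is $\Theta\bigl(1+\frac{n}{1+b-\log_2 n}\bigr)$. When $b-\log_2 n\to\infty$ and $b=o(n)$, it is $\frac{(2+o(1))n}{(b-\log_2 n)\ln 2}$. A simple rule achieves distortion less than $7.61$ with $2n$ bits, and a linear number of bits suffices for every constant distortion above $3+2\sqrt2$.

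Smaller distortion is much more expensive. Every constant distortion below $1+2\sqrt2$ requires $n\log_2 n-O(n)$ bits, essentially as many as a complete ranking; the previous lower bound was linear in $n$. We also extend the $\Omega(n/b)$ bound to large electorates in which each voter has her own encoding.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{social choice rule}, or \emph{mechanism}, selects one of $n$ candidates on the basis of the voters' preferences. The metric framework of Anshelevich et al.~\cite{ABEPS} evaluates such a rule as an approximation algorithm. Voters and candidates are points of a metric space, voters prefer closer candidates, and the cost of a candidate is his average distance to the voters. The rule never sees the distances. Its \emph{distortion} is the largest possible ratio between the winner's cost and the minimum cost.

With complete rankings, the optimal distortion of deterministic rules is $3$ \cite{ABEPS,GHS,KK}. A complete ranking takes about $n\log_2 n$ bits. At the other extreme, Plurality uses $\log_2 n$ bits and has distortion $2n-1$ \cite{ABEPS}. Kempe~\cite{Kempe} initiated the study of the range in between. His main theorem states that a deterministic one-round rule with $M=2^b$ possible messages has distortion at least
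\begin{equation}\label{eq:kempe}
\frac{2n-4}{\ln M}-1 .
\end{equation}
He also showed that lists of the voters' top $k$ candidates yield distortion $\Theta(n/k)$. These lists take $\Theta(k\log n)$ bits, so a factor of $\Theta(\log n)$ remained between the bounds. In particular, he left open whether a constant number of bits per candidate suffices for constant distortion.

We determine the tradeoff. It turns out that the answer to the last question depends on the constant: linear communication suffices for distortion $6$, while distortion $3.8$ requires almost the entire ranking.

\subsection{Our Model and Results}

We use the model of \cite{Kempe}. Each voter sends a single message, which is a function of her ranking. This function is the same for all voters and takes at most $M$ values. The winner is a deterministic function of the messages. Let $\rho^*(n,M)$ be the optimal distortion of such rules; it is infinite for $M<n$ \cite{Kempe}. Our main result describes all remaining values of $M$.

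\begin{theorem}\label{thm:main}
Let $M\ge n$ and $L=\ln(M/n)$. Then $\rho^*(n,M)=\Theta\bigl(1+\frac{n}{1+L}\bigr)$. Moreover, for $2\le L\le n$,
\[
\rho^*(n,M)=\frac{2n}{L}\cdot\left(1\pm O\left(\frac{\ln L}{L}+\Bigl(\frac Ln\Bigr)^{1/4}\right)\right).
\]
All implied constants are absolute.
\end{theorem}

The lower bound, proved in Section~\ref{sec:general-lower}, shows that the correct denominator in \eqref{eq:kempe} is $\ln(M/n)$. This gains a factor of $\Theta(\log n)$ for $M=O(n)$, and a factor of $c/(c-1)$ for $M=n^c$ with fixed $c>1$. The upper bound, proved in Sections~\ref{sec:upper} and~\ref{sec:tight}, removes the logarithmic loss of top-$k$ ballots and attains the optimal leading constant.

Theorem~\ref{thm:main} does not distinguish between different constant values of the distortion, for all of which \eqref{eq:kempe} yields only $b=\Omega(n)$. In Section~\ref{sec:small-lower}, we use a different argument to raise this to $b\ge n\log_2 n-O(n)$ for small constants.

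\begin{theorem}\label{thm:small-intro}
Distortion less than $16/5$ requires $M\ge n!/2^{n-1}$. For every $\eps\in(0,1)$, distortion at most $1+2\sqrt2-\eps$ requires $M\ge n!\cdot(\eps/3)^{n-1}$.
\end{theorem}

Thus, for every fixed distortion in $[3,1+2\sqrt2)$, sending complete rankings is optimal up to an additive $O(n)$ bits. No such statement holds beyond $3+2\sqrt2\approx5.83$, as we show in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:linear-intro}
There is a deterministic one-round rule with $2n$ bits per voter and distortion at most $4+\sqrt{13}<7.61$. For every $\eps\in(0,\frac12]$, there is one with $O(n\log(1/\eps))$ bits per voter and distortion at most $3+2\sqrt2+\eps$.
\end{theorem}

The first of these rules is easy to describe. Each voter reports her best half of the candidates, her best quarter, and so on, as unordered sets. The rule finds the smallest size at which some candidate is named by about $23\%$ of the voters, and elects the candidate named most often at that size.

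Finally, the proof of \eqref{eq:kempe} needs all voters to use the same encoding, and \cite{Kempe} asks what happens otherwise. Section~\ref{sec:general-lower} shows that the bound persists for large electorates.

\begin{theorem}\label{thm:specific-intro}
Suppose that each of $N$ voters has her own encoding with at most $M$ messages. If a deterministic one-round rule has distortion at most $D$, then
\[
\ln M\ \ge\ (n-1)\left(\frac{2}{D+1}-\sqrt{\frac{\ln n}{2N}}\right).
\]
In particular, a guarantee $D$ that holds for arbitrarily large $N$ satisfies $D\ge\frac{2n-2}{\ln M}-1$.
\end{theorem}

\subsection{Related Work}

The closest work is that of Kempe~\cite{Kempe}. Section~\ref{sec:general-lower} builds directly on his proof, from which it takes both the metric and the idea of repeatedly moving a candidate to the bottom of all rankings. For top-$k$ ballots, he proved a lower bound of $2n/k-1$. Anagnostides, Fotakis and Patsilinakos~\cite{AFP} improved his upper bound to $6n/k+1$, and Sun and Zhu~\cite{SZ} settled the case $k=2$. The constant $1+2\sqrt2$ also appears in \cite{SZ}, as the optimal distortion of top-$2$ ballots with four candidates. Because of Kempe's lower bound, no better analysis of top-$k$ ballots can close the logarithmic gap. For normalized utilities instead of metric costs, communication was studied by Mandal et al.~\cite{MPSW,MSW}.

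Interaction reduces the communication considerably. Plurality Veto \cite{KK} achieves distortion $3$ with $O(\log n)$ bits per voter, but queries the voters one after another. Chen, Cheng and Wang~\cite{CCW} obtain distortion $2r-1$ in $r\ge2$ rounds with $O(n^{1/(r-1)}\log n)$ bits per voter. They group voters by first choice and hold elections on subsets of the candidates; we use a one-round form of this idea. Frank and Peters~\cite{FP} obtain distortion $2+\sqrt5$ with $O(n)$ bits per voter in two rounds.

Our mechanisms are variants of Bucklin voting and fallback bargaining \cite{BK}, which scan the rankings from the top until a candidate reaches a quota. For the majority quota, distortion $11$ was proved in \cite{AFP2}. Frank and Peters~\cite{FP} improved this to $5$ and treated general quotas. In Lemma~\ref{lem:one-block}, we follow them in classifying voters by whether they approve the winner and whether they approve the optimum. Those rules use exact ranks. The new point here is that geometrically spaced prefixes, and even sparse subsets of prefixes, carry enough information.

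Ebadian, Halpern and Micha~\cite{EHM} count pairwise comparisons instead of bits. As recorded in \cite{FP}, they asked whether constant distortion is possible with $O(n)$ comparisons per voter that do not depend on other voters' answers. The first rule of Theorem~\ref{thm:linear-intro} has this property, because its message can be computed by repeated linear-time median selection \cite{BFPRT}. (A voter's comparisons do depend on her own earlier answers.)

\section{Preliminaries}\label{sec:prelim}

\subsection{Voters, Candidates, and Rankings}

Let $X$ be a set of $n\ge2$ candidates and $V$ a set of $N$ voters. Following \cite{Kempe}, a voter is ``she'' and a candidate is ``he.'' Each voter has a \emph{ranking}, i.e., a strict total order of $X$, and $\mathcal S_n$ denotes the set of all rankings.

A \emph{suffix} is a possibly empty sequence $\sigma$ of distinct candidates. A ranking \emph{ends with} $\sigma$ if its bottom positions are occupied by $\sigma$, in this order. We write $X_\sigma$ for the set of candidates not in $\sigma$. For $x\in X_\sigma$, the suffix $x\sigma$ consists of $x$ followed by $\sigma$.

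\subsection{Communication-Bounded Mechanisms}

\begin{definition}[\cite{Kempe}]
An \emph{$M$-communication bounded rule} $f$ is given by a partition of $\mathcal S_n$ into at most $M$ nonempty classes $\Pi_\mu$ and, for each $N$, a map from vectors of $N$ class indices to $X$. Each voter sends the index $\mu$ of the class containing her ranking, and the map determines the winner.
\end{definition}

A \emph{voter-specific} rule is defined for a fixed $N$ and has a separate partition for each voter. Such rules occur only in Theorem~\ref{thm:specific-intro} and Lemma~\ref{lem:exclude}.

\subsection{Metric Space and Distortion}

A pseudo-metric $d$ on $V\cup X$ is \emph{consistent} with the rankings if $d(v,x)\le d(v,y)$ whenever $v$ ranks $x$ above $y$. The \emph{cost} of $x$ is $C(x)=\frac1N\sum_v d(v,x)$, and $x^*$ denotes a candidate of minimum cost. The \emph{distortion} $\rho(f)$ is the least $D\ge1$ such that the winner $w$ satisfies $C(w)\le D\cdot C(x^*)$ for all electorates, rankings and consistent pseudo-metrics. It is infinite if there is no such $D$.

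To construct $d$, it is enough to give nonnegative voter--candidate distances with
\begin{equation}\label{eq:triangle}
d(v,x)\le d(v,y)+d(v',y)+d(v',x)\qquad\text{for all }v,v'\in V,\ x,y\in X;
\end{equation}
shortest paths then define the remaining distances. Our constructions use ties and zero distances for convenience only. Adding $\xi(1+i/n)$ to the distance from each voter to her $i$-th choice preserves \eqref{eq:triangle} and removes both, and the same bounds result as $\xi\to0$.

\section{A Lower Bound for Near-Optimal Distortion}\label{sec:small-lower}

In this section, we prove Theorem~\ref{thm:small-intro} in the following form.

\begin{theorem}\label{thm:small}
Let $t\ge3$ be an integer, and let $f$ be an $M$-communication bounded rule with $M<n!/(t-1)^{n-1}$. Then $\rho(f)\ge 1+2\sqrt2-2\sqrt2/t$. If $t=3$, then $\rho(f)\ge16/5$.
\end{theorem}

Theorem~\ref{thm:small-intro} follows by taking $t=3$ and $t=\lfloor3/\eps\rfloor+1$, respectively.

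The idea is that a single ambiguous message already forces distortion above $3$. Call a set $\Pi$ of rankings \emph{undecided} on $Z\subseteq X$ if, for each $z\in Z$, some ranking in $\Pi$ puts $z$ below all other members of $Z$. We first show that large classes are undecided. For $t=3$, this is the familiar bound on the size of Arrow's single-peaked domains (see \cite{Slinko}).

\begin{lemma}\label{lem:count}
If $\Pi$ is not undecided on any set of size $t$, then $|\Pi|\le(t-1)^{n-1}$.
\end{lemma}

\begin{proof}
For a suffix $\sigma$, let $Z_\sigma$ be the set of $x\in X_\sigma$ such that some ranking in $\Pi$ ends with $x\sigma$. Such a ranking puts $x$ below all other members of $X_\sigma$. Hence $\Pi$ is undecided on every subset of $Z_\sigma$, and so $|Z_\sigma|\le t-1$. When a ranking in $\Pi$ is written down from the bottom up, there are therefore at most $t-1$ choices for each of the positions $n,\dots,2$, and one choice for position $1$.
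\end{proof}

The next lemma combines an undecided class with a Condorcet cycle. Its second metric is in the style of the biased metrics of Charikar and Ramakrishnan~\cite{CR}.

\begin{lemma}\label{lem:cycle}
Suppose that a class $\Pi_\mu$ of $f$ is undecided on a set of size $t$. For every $c\in(0,1)$, with $p=(1-c)/t$,
\[
\rho(f)\ \ge\ \min\left\{\frac{2-c}{c},\ \frac{3+2c-p}{1+p}\right\}.
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $c$ is rational. Let the set be $Z=\{z_0,\dots,z_{t-1}\}$, with indices modulo $t$. A $c$ fraction of the voters, called \emph{$\mu$-voters}, send $\mu$. The others form groups $G_0,\dots,G_{t-1}$, each containing a $p$ fraction of the voters. Group $G_i$ ranks $z_i,z_{i+1},\dots,z_{i-1}$ first, in this order, followed by $X\setminus Z$ in a fixed order. This determines all messages and hence the winner $w$. We remain free to choose the ranking of the $\mu$-voters from $\Pi_\mu$. There are two cases.

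\begin{enumerate}
\item Suppose that $w\notin Z$. On the real line, place $Z$ and all groups $G_i$ at $0$, the $\mu$-voters at $1$, and $X\setminus Z$ at $2$. This is consistent with all rankings. We have $C(w)=2-c$ and $C(z_0)=c$.

\item Suppose that $w=z_j$, and let $o=z_{j-1}$. Give all $\mu$-voters one ranking $\pi\in\Pi_\mu$ in which $w$ is the lowest member of $Z$. Let $F$ consist of $w$ and the candidates below him in $\pi$, so that $F\cap Z=\{w\}$. Define the distances as follows.
\begin{itemize}
\item A $\mu$-voter has distance $1$ to $o$ and the candidates she ranks above $o$, distance $5$ to $F$, and distance $3$ to the candidates in between.
\item A voter in $G_i$ with $i\ne j$ has distance $1$ to $o$ and the candidates she ranks above $o$, and distance $3$ to all others.
\item A voter in $G_j$ has distance $2$ to every candidate.
\end{itemize}
These distances are consistent with the rankings. A voter in $G_i$ with $i\neq j$ ranks $o$ immediately above $w$. The candidates at distance $1$ from her thus lie in $Z\setminus\{w\}$, and she has distance $3$ to all of $F$.

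Since every distance is at least $1$, we need to check \eqref{eq:triangle} only when its left side is $5$, in which case $x\in F$. If $v'\notin G_j$, then $d(v',x)\ge3$, and the right side is at least $1+1+3$. If $v'\in G_j$, it is at least $1+2+2$. So \eqref{eq:triangle} holds. The costs are $C(o)=1+p$ and $C(w)=5c+3(1-c-p)+2p=3+2c-p$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Some class contains more than $(t-1)^{n-1}$ rankings. By Lemma~\ref{lem:count}, we can apply Lemma~\ref{lem:cycle}. Let $D_0=1+2\sqrt2$ and $c=\sqrt2-1$, so that $(2-c)/c=3+2c=D_0$. Then
\[
\rho(f)\ \ge\ \frac{D_0-p}{1+p}\ \ge\ D_0-(D_0+1)p\ =\ D_0-\frac{2\sqrt2}{t}.
\]
For $t=3$, take $c=10/21$ instead. The two ratios are then $16/5$ and $119/37>16/5$.
\end{proof}

\section{The General Lower Bound}\label{sec:general-lower}

We now prove the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:specific-intro}.

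\begin{theorem}\label{thm:general}
Let $f$ be an $M$-communication bounded rule with $\rho(f)\le D$, where $1<D\le2n-1$, and let $k=\frac{2n}{D+1}$. Then
\[
M\ \ge\ \frac nk\cdot e^{k-1}.
\]
Consequently, for all $M\ge n$ and $L=\ln(M/n)$,
\begin{equation}\label{eq:lower}
\rho^*(n,M)\ \ge\ \frac{2n}{L+1+\ln(2L+2)}-1.
\end{equation}
\end{theorem}

In this notation, \eqref{eq:kempe} reads $\ln M\ge k-2k/n$. The first bound of Theorem~\ref{thm:general} is always stronger, because $\ln u-1+2/u\ge\ln2$ for all $u>0$. For $M=n$, it forces $k=1$, which matches Plurality exactly.

For a voter $v$ and a suffix $\sigma$, let $A_v(\sigma)$ be the set of messages that $v$ sends for rankings ending with $\sigma$. These sets are nonempty, and $A_v(x\sigma)\subseteq A_v(\sigma)$. The following lemma isolates the argument of \cite{Kempe} in a form that does not need a common encoding.

\begin{lemma}\label{lem:exclude}
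Consider a possibly voter-specific rule with distortion at most $D$, and let $\gamma=\frac2{D+1}$. Suppose that $|X_\sigma|\ge2$ and that each voter $v$ sends a message $\mu_v\in A_v(\sigma)$. Then the winner $w$ lies in $X_\sigma$, and at least $\gamma N$ voters have $\mu_v\notin A_v(w\sigma)$.
\end{lemma}

\begin{proof}
The messages are compatible with all voters and all of $X_\sigma$ being at $0$ on the line, and the other candidates at $2$. Finite distortion therefore implies $w\in X_\sigma$.

Now place $X_\sigma\setminus\{w\}$ at $0$ and all other candidates at $2$. Each voter with $\mu_v\in A_v(w\sigma)$ is placed at $0$ and given a ranking that ends with $w\sigma$ and produces $\mu_v$. The remaining voters, say a $\beta$ fraction, are placed at $1$, where every ranking is consistent. The winner has cost $2-\beta$, and a candidate at $0$ has cost $\beta$. Hence $2-\beta\le D\beta$, i.e., $\beta\ge\gamma$.
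\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Here $A_v(\sigma)=A(\sigma)$ does not depend on $v$, and $\gamma=k/n$. Let $M_\nu$ be the minimum of $|A(\sigma)|$ over suffixes with $|X_\sigma|=\nu$.

Apply Lemma~\ref{lem:exclude} to a minimizing suffix, with one voter for each message in $A(\sigma)$. This gives $M_{\nu-1}\le(1-\gamma)M_\nu$ for $\nu\ge2$.

Next, all rankings in a class have the same first choice \cite{Kempe,MPSW}. Indeed, suppose that all voters send $\mu$, and let $\pi\in\Pi_\mu$. All voters could be located at the first choice of $\pi$, with the other candidates at distance $1$, so this first choice must be the winner. Since any member of $X_\sigma$ can be first in a ranking ending with $\sigma$, we get $M_\nu\ge\nu$.

We switch from the first estimate to the second at $\nu=\lfloor1/\gamma\rfloor\in\{1,\dots,n\}$. Write $1/\gamma=\nu+\phi$ with $\phi\in[0,1)$. Bernoulli's inequality gives $\nu\gamma=1-\phi\gamma\ge(1-\gamma)^\phi$. Therefore,
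\[
M\ \ge\ \nu(1-\gamma)^{-(n-\nu)}\ \ge\ \frac1\gamma(1-\gamma)^{-(n-1/\gamma)}\ \ge\ \frac1\gamma e^{\gamma n-1}\ =\ \frac nk e^{k-1}.
\]
Taking logarithms, $k-\ln k\le L+1$. Since $\ln k\le k/2$, we first get $k\le2L+2$, and then $k\le L+1+\ln(2L+2)$. This proves \eqref{eq:lower}, as rules with distortion above $2n-1$ satisfy it trivially.
\end{proof}

With voter-specific encodings, we cannot assign one voter to each message. Instead, we draw the messages at random and track the average logarithm of the number of remaining messages.

\begin{proof}[Proof of Theorem~\ref{thm:specific-intro}]
Let $\gamma=\frac{2}{D+1}$ and $\Phi(\sigma)=\frac1N\sum_v\ln|A_v(\sigma)|\in[0,\ln M]$. Fix $\sigma$ with $|X_\sigma|\ge2$, and draw the messages $\mu_v\in A_v(\sigma)$ uniformly and independently. For $x\in X_\sigma$, let $\beta_x$ be the fraction of voters with $\mu_v\notin A_v(x\sigma)$.

By Lemma~\ref{lem:exclude}, $\max_x\beta_x\ge\gamma$ for every outcome. Hence some $x$ has $\Pr[\beta_x\ge\gamma]\ge1/n$. The variable $\beta_x$ is an average of $N$ independent indicators, so Hoeffding's inequality \cite{Hoeffding} gives $\Pr[\beta_x\ge\mathbb E\beta_x+u]\le e^{-2Nu^2}$ for $u\geq 0$. It follows that $\mathbb E\beta_x\ge\gamma-\sqrt{(\ln n)/(2N)}$. Using $-\ln u\ge1-u$,
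\[
\Phi(\sigma)-\Phi(x\sigma)\ \ge\ \frac1N\sum_v\left(1-\frac{|A_v(x\sigma)|}{|A_v(\sigma)|}\right)\ =\ \mathbb E\beta_x\ \ge\ \gamma-\sqrt{\frac{\ln n}{2N}}.
\]
Starting from the empty suffix, we can take $n-1$ such steps. The total decrease of $\Phi$ is at most $\ln M$.
\end{proof}

\section{An Upper Bound of Matching Order}\label{sec:upper}

This section gives explicit mechanisms that match Theorem~\ref{thm:general} up to a constant factor. It also proves Theorem~\ref{thm:linear-intro}. The mechanisms have two components.

\paragraph{Blocks.}
Fix an integer $g\in\{1,\dots,n\}$ and let $m=\lceil n/g\rceil$. Cover $X$ by $g$ possibly overlapping \emph{blocks} of exactly $m$ candidates, and assign each candidate to one block containing him. Each voter names the block assigned to her first choice. The rest of her message concerns only her ranking within that block.

The mechanism selects a most frequently named block $Y$ and ignores all voters outside the set $U$ of those who named it. Thus $|U|\ge N/g$. For $v\in U$, let $\Top_v(s)$ be the set of her $s$ highest-ranked candidates in $Y$.

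\paragraph{Ladders.}
For $\lambda\ge1$, a \emph{$\lambda$-ladder of height $a\le m$} is a sequence of integers $0=s_0<s_1<\dots<s_J=a$ with $s_j\le\lambda s_{j-1}+1$ for all $j\geq 1$. Each voter sends the unordered sets $\Top_v(s_1),\dots,\Top_v(s_J)$.

The \emph{ladder rule with quota $\alpha$} finds the first $j$ for which some candidate lies in $\Top_v(s_j)$ for at least $\alpha|U|$ voters $v\in U$. It elects a candidate lying in the largest number of these sets. If there is no such $j$, the rule \emph{fails}; this cannot happen when $a=m$.

The \emph{halving ladder} is the $2$-ladder with $s_{j-1}=\lfloor s_j/2\rfloor$. For a given block, its number of possible messages is
\begin{equation}\label{eq:ladder-count}
\binom ma\prod_{j=1}^J\binom{s_j}{s_{j-1}}\ \le\ \binom ma2^{\sum_js_j}\ \le\ \binom ma4^a .
\end{equation}

\begin{theorem}\label{thm:blocks}
With $g$ blocks, the halving ladder of height $m$, and quota $1/5$, the mechanism uses at most $g\cdot4^{\lceil n/g\rceil}$ messages and has distortion at most $10g+1$.
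\end{theorem}

For the analysis, fix a consistent metric. The optimum $x^*$ need not belong to $Y$. Let $r_v=d(v,x^*)$, and let $\bar r$ be the average of $r_v$ over $U$. For every candidate $w$,
\begin{equation}\label{eq:block}
\bar r\le g\cdot C(x^*)\qquad\text{and}\qquad C(w)\le C(x^*)+d(x^*,w).
\end{equation}

For $\tau\in[0,1)$, let $q(\tau)$ be the $(\lfloor\tau|U|\rfloor+1)$-st smallest of the numbers $r_v$, $v\in U$. More than $\tau|U|$ voters of $U$ have $r_v\le q(\tau)$, so every subset of $U$ of size at least $(1-\tau)|U|$ contains such a voter. The function $q$ is nondecreasing, and $\int_0^1q(\tau)\,d\tau=\bar r$. In particular, $q(\tau)\le\bar r/(1-\tau)$.

Finally, let $R(1)\le\dots\le R(m)$ be the distances from $x^*$ to the candidates of $Y$.

\begin{lemma}\label{lem:basic}
We have $R(1)\le2q(0)$. If $v\in U$ and $y\in\Top_v(s)$, then $d(v,y)\le r_v+R(s)$ and $d(x^*,y)\le2r_v+R(s)$.
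\end{lemma}

\begin{proof}
The first choice of any $v\in U$ lies in $Y$. It is within $r_v$ of $v$, hence within $2r_v$ of $x^*$. This gives the first claim.

Among the $s$ candidates of $Y$ closest to $x^*$, at most $s-1$ are ranked strictly above $y$ by $v$. If $y'$ is one of the others, then $d(v,y)\le d(v,y')\le r_v+R(s)$. The last claim follows from the triangle inequality.
\end{proof}

The next lemma is the reason why sizes can be skipped. If no candidate is popular at size $s$, then the voters near $x^*$ must name many different candidates, all of whom are near $x^*$.

\begin{lemma}\label{lem:growth}
Let $\alpha>0$ and $(1+\lambda)\alpha<1$. Let $0\le s<s'\le m$ be integers with $s'\le\lambda s+1$. If every candidate lies in $\Top_v(s)$ for fewer than $\alpha|U|$ voters $v\in U$, then
\[
R(s')\le R(1)+2q\bigl((1+\lambda)\alpha\bigr).
\]
\end{lemma}

\begin{proof}
If $s=0$, then $s'=1$ and the claim is trivial. Otherwise, let $h=q((1+\lambda)\alpha)$, and let $z\in Y$ satisfy $d(x^*,z)=R(1)$. More than $(1+\lambda)\alpha|U|$ voters have $r_v\le h$, and fewer than $\alpha|U|$ have $z\in\Top_v(s)$. Hence more than $\lambda\alpha|U|$ voters satisfy both $r_v\le h$ and $z\notin\Top_v(s)$.

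For such a voter and any $y\in\Top_v(s)$, we have $d(x^*,y)\le r_v+d(v,z)\le2h+R(1)$. The sets $\Top_v(s)$ of these voters have total size more than $\lambda\alpha|U|s$, and each candidate occurs in fewer than $\alpha|U|$ of them. Their union therefore has more than $\lambda s$ elements, and thus at least $s'$.
\end{proof}

\begin{lemma}\label{lem:halving}
Run the ladder rule with quota $1/5$ on the halving ladder of height $a\ge1$. If it elects $w$, then $d(x^*,w)\le10\bar r$. If it fails, then $R(a)\le10\bar r$.
\end{lemma}

\begin{proof}
Let $j$ be the index at which the rule stops, or $j=J$ if it fails. No candidate reaches the quota at size $s_{j-1}$. Lemmas~\ref{lem:basic} and~\ref{lem:growth} give $R(s_j)\le2q(0)+2q(3/5)$.

If $w$ is elected, then some voter with $w\in\Top_v(s_j)$ has $r_v\le q(4/5)$, and so $d(x^*,w)\le2q(4/5)+R(s_j)$. Both claims now follow from $q(0)+q(3/5)+q(4/5)\le5\bar r$, which holds because $q$ is nonnegative and nondecreasing with integral $\bar r$.
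\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The number of messages follows from \eqref{eq:ladder-count} with $a=m$. The distortion bound follows from Lemma~\ref{lem:halving} and \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
The lower bound follows from \eqref{eq:lower} and $\rho^*(n,M)\ge1$. For the upper bound, if $L<\ln4$, use Plurality, which has $n$ messages and distortion $2n-1$ \cite{ABEPS}. Otherwise, let $m_0=\min\{n,\lfloor L/\ln4\rfloor\}$, and apply Theorem~\ref{thm:blocks} with $g=\lceil n/m_0\rceil$. There are at most $n4^{m_0}\le M$ messages, and the distortion is $O(1+n/L)$.
\end{proof}

With a single block, we obtain a better constant by using the fact that the winner is named at least as often as $x^*$.

\begin{lemma}\label{lem:one-block}
For $\lambda\ge1$, let $D_\lambda=2+\lambda+\sqrt{(\lambda+1)^2+4}$ and $\alpha=2/(D_\lambda+1)$. With $g=1$ and any $\lambda$-ladder of height $n$, the ladder rule with quota $\alpha$ has distortion at most $D_\lambda$.
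\end{lemma}

\begin{proof}
The quota solves $(1+\lambda)\alpha^2-(3+\lambda)\alpha+1=0$. We can therefore define
\[
\theta\ =\ 1-(1+\lambda)\alpha\ =\ \frac{\alpha}{1-\alpha}\ =\ \frac{2}{D_\lambda-1}.
\]
Since $D_\lambda\ge3+2\sqrt2$, we have $0<\theta\le\sqrt2-1$, and hence $1-2\theta\ge\theta^2$.

Here $Y=X$, $U=V$, $R(1)=0$ and $\bar r=C(x^*)$. Let $s$ be the size at which the rule elects $w$. Put $R=R(s)$ and $E=\max\{0,d(x^*,w)-R\}$. Let $W$ and $B$ be the sets of voters for whom $\Top_v(s)$ contains $w$ and $x^*$, respectively, and let $\beta=|W|/N$. Then $\beta\ge\alpha$ and $|B|\le|W|$.

By Lemma~\ref{lem:basic}, voters in $W$ have $d(v,w)\le r_v+R$. All others have $d(v,w)\le r_v+R+E$. Thus $C(w)\le\bar r+R+(1-\beta)E$. As $D_\lambda=1+2/\theta$, it suffices to prove
\begin{equation}\label{eq:goal}
2\bar r\ \ge\ \theta R+\theta(1-\beta)E.
\end{equation}

Lemma~\ref{lem:growth} gives $2q(1-\theta)\ge R$, which proves \eqref{eq:goal} if $E=0$. So assume that $d(x^*,w)=R+E$. We have three lower bounds on $r_v$.
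\begin{itemize}
\item If $v\in W$, then $2r_v\ge E$, by Lemma~\ref{lem:basic}.
\item If $v\notin B$, then $2r_v\ge R$, because she ranks $s$ candidates above $x^*$ and all of them are within $2r_v$ of $x^*$.
\item If $v\in W\setminus B$, then $2r_v\ge R+E$, because she ranks $w$ above $x^*$.
\end{itemize}
We distinguish two cases.
\begin{enumerate}
\item Suppose that $\beta\le1-\theta$. Averaging the three bounds and using $|B|\le|W|$ gives $2\bar r\ge(1-\beta)R+\beta E$. This implies \eqref{eq:goal}, since $1-\beta\ge\theta$ and $\beta\ge\alpha=\theta(1-\alpha)\ge\theta(1-\beta)$.
\item Suppose that $\beta>1-\theta$, so that $1-\beta<\theta<1-\theta$. We have $2q(\tau)\ge E$ for $\tau\ge1-\beta$, and $2q(\tau)\ge R$ for $\tau\ge1-\theta$. Integrating gives $2\bar r\ge\theta R+(\beta-\theta)E$. This implies \eqref{eq:goal}, since $\beta-\theta>1-2\theta\ge\theta^2>\theta(1-\beta)$.\qedhere
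\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear-intro}]
The halving ladder of height $n$ has at most $4^n$ messages by \eqref{eq:ladder-count}, and $D_2=4+\sqrt{13}$.

For the second rule, let $\lambda=1+\eps/2$. The derivative of $D_\lambda$ is at most $2$, so $D_\lambda\le3+2\sqrt2+\eps$. Use the ladder $s_j=\min\{n,\lfloor\lambda s_{j-1}\rfloor+1\}$. Every step except possibly the last has $s_j\ge\lambda s_{j-1}$, so $S=\sum_js_j=O(n/\eps)$. A message is determined by stating, for each candidate, how many of the nested sets contain him. These are $n$ positive integers with sum $S$. There are thus at most $\binom Sn\le(eS/n)^n=2^{O(n\log(1/\eps))}$ messages.
\end{proof}

\section{An Asymptotically Tight Upper Bound}\label{sec:tight}

Together with \eqref{eq:lower}, the following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tight}
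Let $L=\ln(M/n)\in[2,n]$ and $\eta=\frac{\ln L}{L}+(L/n)^{1/4}$. Then $\rho^*(n,M)\le\frac{2n}{L}(1+O(\eta))$.
\end{theorem}

We need distortion about $2n/k$ from about $e^k$ messages per block. Each voter will name $k$ candidates, but they need not be her top $k$. They only have to be spread through her ranking densely enough. This leaves so much freedom that a small fixed collection of lists contains a suitable one for every ranking.

We keep the blocks and the notation of Section~\ref{sec:upper}. Let $k$ be a positive integer such that $T=m/k\ge16$; the number $T$ need not be an integer. A \emph{list} is a sequence $(y_0,\dots,y_{k-1})$ of distinct candidates of a block. It \emph{fits} a ranking of the block if each $y_i$ is among the top $\lfloor iT\rfloor+1$ candidates.

\begin{lemma}\label{lem:code}
For each block, there is a collection of at most $m^3e^{k+k/(T-1)}$ lists that contains a fitting list for every ranking of the block.
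\end{lemma}

\begin{proof}
We use a standard random covering argument. Fix a ranking and draw a uniformly random list, one entry at a time. If $y_0,\dots,y_{i-1}$ meet their conditions, then they all lie among the top $\lfloor iT\rfloor+1$ candidates. The list therefore fits with probability
\[
\prod_{i=0}^{k-1}\frac{\lfloor iT\rfloor+1-i}{m-i}
\ \ge\ \frac1m\prod_{i=1}^{k-1}\frac{i(T-1)}{kT}
\ =\ \frac1m\cdot\frac{k!}{k^k}\Bigl(1-\frac1T\Bigr)^{k-1}
\ \ge\ \frac{e^{-k-k/(T-1)}}{m}.
\]
Call the last expression $p$, and draw $\lfloor m^2/p\rfloor$ independent lists. The expected number of rankings without a fitting list is at most $m!\,e^{-(m^2-1)}<1$. Hence some outcome covers all rankings.
\end{proof}

Fix such a collection for each block, once and for all, and order it arbitrarily. Let
\[
\delta=T^{-1/4},\qquad a=\lceil k/T\rceil,\qquad\alpha=\frac1{(1+\delta)^2T}.
\]
Each voter sends her block, her sets for the halving ladder of height $a$, and the first list in the collection that fits her ranking of the block.

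For $s\in\{1,\dots,m\}$, let $P_v(s)$ be the set of entries $y_i$ of the list of $v$ with $iT<s$. Then
\begin{equation}\label{eq:prefix}
P_v(s)\subseteq\Top_v(s)\qquad\text{and}\qquad|P_v(s)|=\lceil s/T\rceil .
\end{equation}
After selecting $Y$ and $U$, the mechanism proceeds deterministically in two stages.
\begin{enumerate}
\item It runs the ladder rule with quota $1/5$. If this elects a candidate, he wins.
\item Otherwise, it finds the smallest $s^*$ for which some candidate lies in $P_v(s^*)$ for at least $\alpha|U|$ voters $v\in U$, and elects such a candidate.
\end{enumerate}
The value $s^*$ exists, because some candidate occurs in at least a $k/m\ge\alpha$ fraction of the sets $P_v(m)$.

\begin{lemma}\label{lem:sharp}
The winner $w$ satisfies $d(x^*,w)\le2T\bigl(1+O(T^{-1/4})\bigr)\bar r$.
\end{lemma}

\begin{proof}
If $w$ is elected in the first stage, the claim follows from Lemma~\ref{lem:halving}. Otherwise, the same lemma gives $R(a)\le10\bar r$, and we proceed to bound $R(s^*)$.

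Let $h=q(\frac1{1+\delta})\le(1+1/\delta)\bar r\le2\bar r/\delta$, and consider any $s$ with $1\le s<s^*$. More than $|U|/(1+\delta)$ voters have $r_v\le h$. By \eqref{eq:prefix} and Lemma~\ref{lem:basic}, their sets $P_v(s)$ lie within distance $R(s)+2h$ of $x^*$. Each of these sets has size at least $s/T$, and each candidate occurs in fewer than $\alpha|U|$ of them. Their union thus has more than $\frac{s}{(1+\delta)\alpha T}=(1+\delta)s$ elements. Consequently,
\[
\lceil(1+\delta)s\rceil\le m\qquad\text{and}\qquad R\bigl(\lceil(1+\delta)s\rceil\bigr)\le R(s)+2h .
\]

Start at $s=a$, and replace $s$ by $\lceil(1+\delta)s\rceil$ for as long as $s<s^*$. Since $m/a\le T^2$, this takes at most $\frac{2\ln T}{\ln(1+\delta)}\le\frac{4\ln T}{\delta}$ steps. As $R$ is nondecreasing, we obtain $R(s^*)\le(10+16\delta^{-2}\ln T)\bar r$.

Finally, some voter with $w\in P_v(s^*)$ has $r_v\le q(1-\alpha)\le\bar r/\alpha$. By Lemma~\ref{lem:basic},
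\[
d(x^*,w)\ \le\ \frac{2\bar r}{\alpha}+R(s^*)\ \le\ \Bigl(2(1+\delta)^2T+10+16\sqrt T\ln T\Bigr)\bar r .
\]
This is $2T(1+O(T^{-1/4}))\bar r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We may assume that $\eta$ is below a sufficiently small absolute constant, since otherwise the bound $O(n/L)$ from Section~\ref{sec:upper} suffices. In particular, both $L$ and $n/L$ are large.

Choose $g=\lceil n/L^5\rceil$ and $m=\lceil n/g\rceil$. Then
\[
\min\{n,L^5/2\}\le m\le\lceil L^5\rceil\qquad\text{and}\qquad gm\le n+g=n(1+O(\eta)).
\]
For every positive integer $k\le L$, we have $T=m/k\ge\min\{n/L,L^4/2\}$. Hence $T\ge16$ and $T^{-1/4}=O(\eta)$. Also, $\ln T\le\ln m=O(\ln L)$.

Let $M'$ be the number of messages of the mechanism. We use $g\le n$, Lemma~\ref{lem:code}, the bound \eqref{eq:ladder-count}, and $\binom ma\le(em/a)^a\le(eT^2)^a$ to get
\[
\ln\frac{M'}n\ \le\ k+\frac k{T-1}+3\ln m+\Bigl(\frac kT+1\Bigr)\ln(4eT^2)\ \le\ k+c\eta L,
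\]
where $c>0$ is an absolute constant. Set $k=\lfloor(1-c\eta)L\rfloor$. Then $1\le k\le L$, $k=L(1-O(\eta))$, and $M'\le M$. By \eqref{eq:block} and Lemma~\ref{lem:sharp}, the distortion is at most
\[
1+\frac{2gm}{k}\bigl(1+O(\eta)\bigr)\ =\ \frac{2n}{L}\bigl(1+O(\eta)\bigr),
\]
where the additive $1$ is absorbed because $L/n\le\eta$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have determined the optimal distortion of communication-bounded rules up to a constant factor for every message length. When $b-\log_2n\to\infty$ and $b=o(n)$, we have also determined the leading constant.

The main remaining question concerns constant distortion. The infimum of the distortions achievable with $O(n)$ bits lies between $1+2\sqrt2$ and $3+2\sqrt2$, and we do not know its value. Our lower bound exploits only one ambiguous message, so combining several may improve it.

The lists in Section~\ref{sec:tight} come from a probabilistic existence proof. It would be desirable to attain the same leading constant with an explicit encoding that voters can compute efficiently.

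For large electorates, Theorems~\ref{thm:main} and~\ref{thm:specific-intro} show that voter-specific encodings cannot improve even the leading constant when $b=\omega(\log n)$ and $b=o(n)$. We leave open how much they help for shorter messages, and whether Theorem~\ref{thm:small-intro} extends to them.

\end{document}
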